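\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Current Sheets in Three-Dimensional Ideal Magnetic Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the energy of a sheared magnetic field over all volume-preserving deformations, in a three-dimensional periodic channel whose wall has an arbitrary smooth ripple of size $\e$. We compute the infimum up to $o(\e^3)$. We show that, as $\e\to0$, almost minimizers form a nonlinear current sheet at every rational surface which resonates with the wall. For a generic wall these surfaces are dense, and the current density becomes unbounded in every horizontal slab. We also show that viscous relaxation with a frozen-in field reaches the same state to first order in $\e$, and stays there. No symmetry and no condition on the shape of the flux surfaces is assumed.
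\end{abstract}

\maketitle

\section{Introduction}

A magnetic field is a magnetohydrostatic (MHS) equilibrium if it is tangent to the boundary and
\begin{equation}\tag{MHS}
\curl B\times B=\nabla p,\qquad \dive B=0 .
\end{equation}
Fusion devices call for equilibria whose field lines lie on nested tori. Kruskal and Kulsrud~\cite{KK} proposed to find them by minimizing the energy at fixed topology. Arnold~\cite{Arnold} and Moffatt~\cite{Moffatt} proposed to let a viscous, perfectly conducting fluid carry out the minimization.

Constantin and Pasqualotto~\cite{CP} obtained regular equilibria as long time limits of a Voigt regularization of this process. Their induction equation is modified, so the topology of the field is not retained. Burby, Cho and Ruth~\cite{BCR} retain the topology and modify the energy. It remains to understand what happens when both are left unchanged.

Grad~\cite{Grad} and Parker~\cite{Parker} expected that, without symmetry, the relaxed field has singular currents. For nested tori these should appear on the rational surfaces, where the field lines close, and such surfaces are dense. The recent smooth asymmetric equilibria~\cite{GLT,Landreman,EPP} live in specially constructed domains, and they leave open what happens for a prescribed wall.

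The standard model for this question is the rippled slab of Hahm, Kulsrud and Taylor~\cite{HK}. Its linearization has current sheets, but the linear displacement is discontinuous~\cite{ZL} and makes the flux surfaces overlap. Linear theory therefore fails exactly where the sheets should be. Rosenbluth, Dagazian and Rutherford~\cite{RDR} found, by formal matched asymptotics, a nonlinear layer which retains a sheet. It was adapted to the slab and compared with simulations in~\cite{ZHQB,ZHRQB,HHLZB}. In those works the field depends on one angle only and there is a single resonance.

Related rigorous results include global well-posedness of regularized relaxation~\cite{BFV}, solutions which relax to a given equilibrium~\cite{CL}, topological obstructions to smooth relaxation~\cite{EP}, stepped pressure equilibria~\cite{BL}, and islands in planar rippled channels~\cite{DGN}. We know of no earlier proof that the nonlinear sheets arise in three dimensions. The difficulty is that the energy only controls the derivative of the deformation along field lines. Flux surfaces may fold and interleave at all scales, and infinitely many resonances are present at once.

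In this work we treat the three-dimensional slab. Let $\T=\R/2\pi\Z$. The tori $\T$ and $\T^2$ carry their normalized measures, and $\av{\cdot}$ denotes the average over them. We write $X=(x,z)\in\T^2\times\R$ and regard vectors in $\R^2$ as horizontal vectors in $\R^3$. Given $w\in C^\infty(\T^2)$ with $\av w=0$, we set
\[
\Omega_\e=\{0<z<1+\e w(x)\},\qquad \Omega=\Omega_0 .
\]
The unperturbed equilibrium is
\[
B_0=v(z)=a(z)\,(1,\iota(z)),\qquad p_0=-\tfrac12|v|^2 ,
\]
with $a,\iota$ smooth. Throughout the paper we assume that, for some $c,\tau>0$,
\begin{equation}\tag{H}\label{H}
a>0,\quad \iota'>0\ \text{ on }[0,1],\qquad |k\cdot v(0)|,\ |k\cdot v(1)|\ge c|k|^{-\tau}\ \text{ for }k\in\Z^2\setminus\{0\}.
\end{equation}
Thus the rotational transform $\iota$ is monotone, and it is Diophantine on the two walls.

Let $\cA_\e$ be the set of all $C^1$ diffeomorphisms $\Phi:\overline\Omega\to\overline\Omega_\e$ with $\det D\Phi=1$ which preserve $\{z=0\}$ and for which $\Phi-\mathrm{id}$ is periodic. The magnetic field, the flux function and the energy of $\Phi$ are defined by
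\[
B(\Phi(y,s))=v(s)\cdot\nabla_y\Phi(y,s),\qquad \psi(\Phi(y,s))=s,\qquad E(\Phi)=\frac12\int_{\Omega_\e}|B|^2 .
\]
We let $E_0=\frac12\int_\Omega|B_0|^2$, and $\|\cdot\|$ always denotes the $L^2$ norm.

We next recall the linear response. Let $F_k(z)=k\cdot v(z)$. We call $k\ne0$ \emph{resonant} if $F_k$ has a zero $s_k\in(0,1)$, which is then unique. The set $\cM$ of primitive resonant vectors $m$ with $m_2>0$ indexes the rational surfaces. Let $\xi_k$ solve
\begin{equation}\label{newcomb}
(F_k^2\xi_k')'=|k|^2F_k^2\xi_k,\qquad \xi_k(1)=1 .
\end{equation}
If $k$ is not resonant we require $\xi_k(0)=0$. If $k$ is resonant we take the bounded solution on $[s_k,1]$ and extend it by zero. In that case $\xi_k(s_k)>0$ (Lemma~\ref{lem:linear}). The linear vertical displacement splits into a continuous part and jumps:
\[
\xi^*=\sum_{k\neq0}\hat w_k\,\xi_k(z)e^{ik\cdot x}=\xi^c+\sum_{m\in\cM}g_m(m\cdot x)\mathbf 1_{z\ge s_m},\qquad
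g_m(\theta)=\sum_{j\ne0}\hat w_{jm}\,\xi_{jm}(s_m)e^{ij\theta}.
\]
We call $m$ \emph{driven} if $g_m\neq0$, that is, if $\hat w_{jm}\ne0$ for some $j$. We set
\[
\lambda=-\nabla_x\Delta_x^{-1}\p_z\xi^c,\qquad \beta^*=v\cdot\nabla_x(\lambda,\xi^*),\qquad b^*=\beta^*-\xi^*v',\qquad W=\tfrac12\|\beta^*\|^2_{L^2(\Omega)} .
\]
The field $\beta^*$ is Lipschitz, while the linear magnetic perturbation $b^*$ jumps across every driven plane $z=s_m$.

Finally, for $g\in C^\infty(\T)$ with $\av g=0$, we define the energy of a layer by
\begin{equation}\label{V}
V(g)=\inf\Big\{\frac12\int_\R\rho^2\Big\langle\frac1c-1\Big\rangle d\rho\ :\ c>0,\ \ c-1\in C_c^\infty(\T\times\R),\ \ \av{c(\cdot,\rho)}=1,\ \ \int_\R(c-1)\,d\rho=g\Big\},
\end{equation}
and we let $\sigma_m=F_m'(s_m)>0$ and $\kappa_m=\sigma_m^2/|m|^2$.

Our main result describes the fields of nearly least energy.

\begin{theorem}[Current sheets at all driven rational surfaces]\label{thm:sheets}
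There is a constant $C_*$, depending on $v$ and $w$, such that as $\e\to0^+$
\begin{equation}\label{expansion}
\inf_{\cA_\e}E=E_0+\e^2W+\e^3\Big(C_*+\sum_{m\in\cM}\kappa_mV(g_m)\Big)+o(\e^3).
\end{equation}
Let $\Phi_\e\in\cA_\e$ be any family with $E(\Phi_\e)\le\inf_{\cA_\e}E+o(\e^3)$. Then:
\begin{enumerate}
\item $\|B_\e-B_0-\e b^*\|+\|\psi_\e-z+\e\xi^*\|=o(\e)$.
\item For every driven $m$ there are $\gamma_m>0$ and a compact set $\Theta_m\subset\T$ of positive measure, independent of the family, such that
\[
G_\e=\{X\in\Omega_\e:\ m\cdot x\in\Theta_m,\ \ |m\cdot(B_\e-\e\beta^*)|<\gamma_m\e\}\quad\text{has volume }o(\e).
\]
\item For every driven $m$ and every $d>0$,
\[
\|\curl B_\e\|_{L^\infty(\{|z-s_m|<d\})}\to\infty .
\]
\end{enumerate}
In particular, if $\hat w_k\neq0$ for all $k\ne0$, the supremum of the current density tends to infinity in every slab $\{s<z<s'\}\subset\Omega$.
\end{theorem}

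\begin{remark}
Statement (2) is the current sheet. The component $m\cdot(B_\e-\e\beta^*)$ changes sign near $z=s_m$, and in doing so it skips an interval of values of length $2\gamma_m\e$, up to a set of volume $o(\e)$. Neither (2) nor (3) follows from linear theory. The nonlinear layer has width $O(\e)$, and a jump of size $\e$ spread over that width would carry a bounded current.
\end{remark}

Our second result concerns the evolution. In $\Omega_\e$, with $\nu>0$ and $u(t)\in H^n_0(\Omega_\e)$, consider
\begin{align}
&\p_t\big(u+\alpha(-\Delta)^nu\big)+u\cdot\nabla u+\nabla q=B\cdot\nabla B-\nu(-\Delta)^nu,\tag{R-1}\label{R1}\\
&\p_tB+u\cdot\nabla B=B\cdot\nabla u,\qquad \dive u=0.\tag{R-2}\label{R2}
\end{align}
We allow two cases. For $n=1$, $\alpha=0$, this is the viscous, non-resistive MHD system with no-slip walls. For $n=4$, $\alpha>0$, it is a Voigt system in which, unlike in~\cite{CP}, only the velocity is regularized. We call a solution \emph{regular} if $u$ is continuous in time with values in $C^1$, $B(t)$ is the field of a map $\Phi(t)\in\cA_\e$ with $\p_t\Phi=u\circ\Phi$, equation~\eqref{R1} holds weakly, and the energy identity~\eqref{EN} below holds. Classical solutions with the data below are regular.

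\begin{theorem}[Relaxation with a frozen-in field]\label{thm:relax}
Let $u(0)=0$, and let $\Phi(0)\in\cA_\e$ satisfy $\Phi(0)=\mathrm{id}+\e\eta^0+O(\e^2)$ in $C^1$, with $\eta^0$ smooth. For every $\delta>0$ there are $T,\e_0>0$ such that, if $\e<\e_0$, every regular solution of~\eqref{R1}--\eqref{R2} satisfies
\[
\|u(t)\|+\|B(t)-B_0-\e b^*\|+\|\psi(t)-z+\e\xi^*\|\le\delta\e
\]
for all $t\geq T$ in its interval of existence. In the Voigt case there is a regular solution for all time.
\end{theorem}

\begin{remark}
Both theorems are asymptotic in $\e$. We do not prove that the infimum is attained, or that a minimizer is discontinuous at fixed $\e$. We do not exclude smooth equilibria of higher energy. For the evolution, we prove that the least energy is reached up to $o(\e^2)$, and not up to the $o(\e^3)$ required in Theorem~\ref{thm:sheets}. Global regularity for $n=1$ is not claimed.
\end{remark}

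The proofs rest on Proposition~\ref{prop:rigid}, which states that shear and conservation of helicity keep the flux surfaces in place in $L^2$, however they fold. It is a nonlinear counterpart of the Hardy inequality behind shear stabilization in linear theory~\cite{Newcomb}. The use of label-dependent test functions, and of measures to describe limits of deformations, is borrowed from Brenier's work on generalized flows~\cite{Brenier}.

\section{Flux surfaces and magnetic energy}

The standard facts about the linear response and about volume-preserving maps are collected in Appendix~\ref{app}. We extend $\xi^*$ and $\beta^*$ to $z>1$ as functions independent of $z$, and we extend smooth functions smoothly. For $\Phi\in\cA_\e$ we set
\[
\zeta=z-\psi,\qquad \beta=B-v(\psi),\qquad r=\beta-\e\beta^* .
\]
Note that $\beta\circ\Phi=v(s)\cdot\nabla_y(\Phi-\mathrm{id})$. We change variables by $\Phi$ and use that $v(s)\cdot\nabla_y$ of a periodic function has zero mean. For bounded $f$, and for $S(X,s)$ of class $C^1$ in $X$, this gives
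\begin{equation}\label{basic}
\int_{\Omega_\e}f(\psi)=\int_0^1f,\qquad \int_{\Omega_\e}f(\psi)\beta=0,\qquad \int_{\Omega_\e}B\cdot(\nabla_XS)(X,\psi)=0 .
\end{equation}
In particular,
\begin{equation}\label{Ebeta}
E(\Phi)=E_0+\tfrac12\|\beta\|^2 .
\end{equation}

\begin{proposition}[Rigidity of flux surfaces]\label{prop:rigid}
There is $C$ such that $\|\zeta\|\le C\|\beta\|$ for all $\Phi\in\cA_0$.
\end{proposition}

\begin{proof}
Replacing $v$ by $v/a$ replaces $\beta$ by $\beta/a(\psi)$, so we may assume $v=(1,\iota)$.

\smallskip
\noindent{\bf Step 1.} \emph{The helicity identity.} Let $\chi'=\iota$ and $A_0(z)=(\chi(z),-z,0)$, so that $\curl A_0=B_0$. Let $N=(\Phi-\mathrm{id})\circ\Phi^{-1}$ and
\[
A=A_0(\psi)+(A_0'(\psi)\cdot N)\nabla\psi .
\]
This continuous field differs from the push-forward of the one-form $A_0$ by the gradient of $A_0(\psi)\cdot N$. Hence $\curl A=B$ in distributions. Since $B\cdot\nabla\psi=0$, \eqref{basic} gives
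\[
\int A\cdot B=\int A_0(\psi)\cdot B=\int A_0\cdot B_0 .
\]
Let $\tilde A=A-A_0$ and $\tilde B=B-B_0$. The tangential part of $\tilde A$ vanishes on both walls, so $\int\tilde A\cdot B_0=\int A_0\cdot\tilde B$. It follows that $2\int A_0\cdot\tilde B+\int\tilde A\cdot\tilde B=0$, and therefore
\[
\int\big(A_0(z)-A_0(\psi)\big)\cdot B=\int A_0\cdot\tilde B=-\frac12\int\tilde A\cdot\tilde B .
\]
By~\eqref{H}, $(A_0(z)-A_0(\psi))\cdot v(\psi)=\chi(z)-\chi(\psi)-\chi'(\psi)\zeta\ge c\zeta^2$. We obtain
\begin{equation}\label{hel}
\|\zeta\|^2\le C\|\zeta\|\|\beta\|+C\Big|\int\tilde A\cdot\tilde B\Big| .
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{The helicity of the difference.} We use the usual poloidal--toroidal splitting. For $k\ne0$, let $(A_1,A_2,A_3)$ be the $k$-th Fourier coefficient of $\tilde A$ in the frame $(k/|k|,k^\perp/|k|,e_3)$. That of $\tilde B$ is
\[
(B_1,B_2,B_3)=(-A_2',\ A_1'-i|k|A_3,\ i|k|A_2).
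\]
Integrating by parts, this mode contributes $2\,\mathrm{Re}\int_0^1A_2\overline{B_2}\,dz$ to $\int\tilde A\cdot\tilde B$, and $|A_2|\le|B_3|$. The mode $k=0$ contributes $2\int_0^1\av{\tilde A_2}\av{\tilde B_2}dz$, where $\av{\tilde A_2}=-\int_0^z\av{\tilde B_1}$. Now $\tilde B_1=\beta_1$, $\tilde B_3=\beta_3$ and $|\tilde B|\le|\beta|+C|\zeta|$. Hence $|\int\tilde A\cdot\tilde B|\le C\|\beta\|(\|\beta\|+\|\zeta\|)$, and the claim follows from~\eqref{hel}.
\end{proof}

\begin{proposition}[Expansion of the energy]\label{prop:exp}
Let $K>0$. As $\e\to0$, uniformly over $\Phi\in\cA_\e$ with $\|\beta\|\le K\e$, we have $\|\zeta\|=O(\e)$ and
\begin{align}
&\|\zeta-\e\xi^*\|+\|B-B_0-\e b^*\|\le C\|r\|+o(\e),\label{close}\\
&E(\Phi)=E_0+\e^2W+\tfrac12\|r\|^2+O(\e^3).\label{Er}
\end{align}
There is a constant $C_*$ such that, along any family with $\|r\|=o(\e)$, the last term in~\eqref{Er} equals $C_*\e^3+o(\e^3)$.
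\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Proof of~\eqref{close}.} Let $\xi$ be smooth with $\av\xi=0$, $\xi(\cdot,0)=0$ and $\xi(\cdot,1)=w$. Let $\Psi=\Psi[\e\xi]=\mathrm{id}+\e\eta[\xi]+O(\e^2)$ be the map of Lemma~\ref{lem:moser}. For $\Psi^{-1}\circ\Phi\in\cA_0$, at corresponding points, $\zeta$ is replaced by $\zeta-\e\xi+O(\e^2)$ and $\beta$ is replaced by
\[
D(\Psi^{-1})B-v(\psi)=\beta-\e\,v\cdot\nabla\eta[\xi]+O\big(\e(|\beta|+|\zeta|+\e)\big).
\]
Proposition~\ref{prop:rigid} gives, with $C$ independent of $\xi$,
\[
\|\zeta-\e\xi\|\le C\|\beta-\e\,v\cdot\nabla\eta[\xi]\|+C_\xi\,\e(\|\beta\|+\|\zeta\|+\e).
\]
The choice $\xi=zw$ shows that $\|\zeta\|=O(\e)$. The approximations of Lemma~\ref{lem:linear}(3) then give the bound on $\zeta-\e\xi^*$. Finally,
\[
B-B_0-\e b^*=r-(\zeta-\e\xi^*)v'+O(\zeta^2),
\]
and $\zeta^2\le C|\zeta-\e\xi^*|+C\e^2$ because $\zeta$ and $\xi^*$ are bounded.

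\smallskip
\noindent{\bf Step 2.} \emph{Proof of~\eqref{Er}.} Let $P,S^0,S^1$ be as in Lemma~\ref{lem:linear}, with $P$ extended as a $C^2$ function, and let $S(X,s)=S^0(x,s)+(z-s)S^1(x,s)$. Then $\beta^*(X)=(\nabla_XS)(X,\psi)+D$, where
\[
D=\beta^*(x,z)-\beta^*(x,\psi)-\zeta\nabla_xS^1(x,\psi),\qquad |D|\le C|\zeta| .
\]
By~\eqref{basic},
\[
\int\beta\cdot\nabla_XS=-\int v(\psi)\cdot\nabla_XS=\int\big(P(x,\psi)+\zeta\,\p_zP(x,\psi)\big)=\int_{\Omega_\e}P-\int_{\Omega_\e}\mathcal R ,
\]
where $\mathcal R$ is the Taylor remainder, $|\mathcal R|\le C\zeta^2$. Since $\av P=0$ and $\av{P(\cdot,1)w}=2W$,
\[
\int_{\Omega_\e}P=2\e W+\tfrac12\e^2\av{\p_zP(\cdot,1)w^2}+O(\e^3),\qquad \int_{\Omega_\e}|\beta^*|^2=2W+\e\av{|\beta^*(\cdot,1)|^2w}+O(\e^2).
\]
We insert these in $\frac12\|\beta\|^2=\frac12\|r\|^2+\e\int\beta\cdot\beta^*-\frac12\e^2\int|\beta^*|^2$. With a constant $c_1$ depending only on $v$ and $w$, we find
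\[
E(\Phi)=E_0+\e^2W+\tfrac12\|r\|^2+c_1\e^3+\e\int(\beta\cdot D-\mathcal R)+O(\e^4).
\]
This proves~\eqref{Er}.

If $\|r\|=o(\e)$, then $\beta/\e\to\beta^*$ and, by~\eqref{close}, $\zeta/\e\to\xi^*$ in $L^2$. The Lipschitz field $\beta^*$ is differentiable almost everywhere. By dominated convergence, $D/\e\to(\p_z\beta^*-\nabla_xS^1)\xi^*$ in $L^2$ and $\mathcal R/\e^2\to\frac12\p_z^2P\,(\xi^*)^2$ in $L^1$. Thus $\e^{-2}\int(\beta\cdot D-\mathcal R)$ has a limit which does not depend on the family.
\end{proof}

\section{The current sheets}

By Proposition~\ref{prop:exp}, it remains to minimize $\|r\|^2$ at order $\e^3$. We first study the problem which arises at a single rational surface.

\subsection{The layer problem: setup}

Fix $g\in C^\infty(\T)$ with $\av g=0$. For a measurable family $(c_\rho)_{\rho\in\R}$ of probability measures on $\T$, let $c(\cdot,\rho)$ be the density of the absolutely continuous part of $c_\rho$, and let
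\[
\cI=\frac12\int_\R\rho^2\big(\av{1/c}-1\big)\,d\rho .
\]
The total variation of $c_\rho-1$ equals $2\av{(1-c)^+}\le2(\av{1/c}-1)^{1/2}$, so it is integrable in $\rho$ if $\cI<\infty$. We call the family a \emph{layer} if $\cI<\infty$ and $\int(c_\rho-1)\,d\rho=g$. The competitors in~\eqref{V} are called \emph{smooth layers}. One should think of $\rho$ as a rescaled flux label, of $c$ as the spacing between flux surfaces, and of $\rho/c$ as the component of the field transverse to the closed lines.

\begin{lemma}\label{lem:layer}
\begin{enumerate}
\item Every layer has $\cI\ge V(g)$.
\item Suppose $g\neq0$ and that some layer has $\cI=V(g)$. Then there are $\gamma>0$ and a compact $\Theta\subset\T$ of positive measure such that every minimizing layer has no singular part on $\Theta\times\R$, and satisfies $|\rho|/c\ge\gamma$ almost everywhere there.
\end{enumerate}
\end{lemma}

\begin{proof}
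{\bf Step 1.} \emph{Approximation.} Given a layer, we convolve it in $\theta$ with a heat kernel and then replace it by $1$ for $|\rho|>R$. Neither operation increases $\cI$. The result is bounded above and below, so a further mollification in $\rho$ changes $\cI$ arbitrarily little. We obtain a smooth layer $c'$ for a function $g'$ which is as close to $g$ in $L^\infty$ as we wish.

Fix $\phi\in C_c^\infty(\R)$ with $\int\phi=1$ and $|\phi|\,\|g\|_\infty\le\frac14$, and let $0<t<1$. If $g'$ is close enough to $g$, then $c''=1+\phi\,(g-(1-t)g')/t$ takes values in $[\frac12,\frac32]$. Then $(1-t)c'+tc''$ is a smooth layer for $g$. By convexity its energy is at most $\cI(c')+Ct$. This proves (1).

\smallskip
\noindent{\bf Step 2.} \emph{The absolutely continuous part.} By strict convexity, all minimizers have the same density $c$, which is positive almost everywhere. Let $\omega=\rho^2/c^2$ and $K_n=\{|\rho|\le n,\ 1/n\le c\le n\}$. For a finite measure $\pi$ in the variables $(\theta,\rho,\theta',\rho')$, consider
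\[
\dot c=\int\big(-\delta_{(\theta,\rho)}+\delta_{(\theta',\rho)}-\delta_{(\theta',\rho')}+\delta_{(\theta,\rho')}\big)\,d\pi .
\]
Both marginals of $\dot c$ vanish, so adding $t\dot c$ to a layer preserves the two integral constraints.

Let $\pi$ have a bounded density, supported where all four points lie in $K_n$. Then $\dot c$ is a bounded function supported in $K_n$, small $t$ of either sign is allowed, and minimality gives $\int\omega\,\dot c=0$. Hence
\[
\omega(\theta,\rho)-\omega(\theta',\rho)+\omega(\theta',\rho')-\omega(\theta,\rho')=0
\]
almost everywhere, that is,
\begin{equation}\label{rdr}
\rho^2/c^2=Q(\theta)+f(\rho).
\end{equation}
This is the form found in~\cite{RDR}. The left side is positive, so $Q$ is bounded below. We normalize $\operatorname{ess\,inf}Q=0$, and then $f\ge0$.

\smallskip
\noindent{\bf Step 3.} \emph{The singular part.} Let $\varsigma$ be the singular part of a minimizer, as a measure on $\T\times\R$. Its $\rho$-marginal is at most $d\rho$. Its $\theta$-marginal has the integrable density $g+\int(1-c)\,d\rho$. Take $\pi=\varsigma(d\theta\,d\rho)\,d\theta'd\rho'$, restricted to the set where this density is at most $n$ and the last three points lie in $K_n$. For small $t>0$, adding $t\dot c$ removes some singular mass and changes $c$ by a bounded function supported in $K_n$. By~\eqref{rdr},
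\[
0\le\frac{d\cI}{dt}\Big|_{t=0^+}=-\frac12\int\big(Q(\theta)+f(\rho)\big)\,d\pi .
\]
Letting $n\to\infty$, we get $Q=f=0$ almost everywhere with respect to $\varsigma$.

Suppose $Q=0$ almost everywhere. Then $f>0$ almost everywhere, so $\varsigma=0$. Also $c$ is independent of $\theta$, so $c=1$ and $g=0$, a contradiction. Thus $\{Q\ge\gamma^2\}$ has positive measure for some $\gamma>0$, and we take for $\Theta$ a compact subset of positive measure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sheets}}

\begin{proof}[Proof of Theorem~\ref{thm:sheets}]
In {\bf Step 1} we construct a competitor. In {\bf Steps 2} and {\bf 3} we extract layers from an arbitrary family and prove~\eqref{expansion} and (1). In {\bf Steps 4} and {\bf 5} we prove (2) and (3).

\medskip
\noindent{\bf Step 1.} \emph{The upper bound.} Fix $\delta>0$ and $\phi\in C_c^\infty(\R)$ with $\int\phi=1$. The $\kappa_m$ are bounded and the $g_m$ decay rapidly. We can therefore choose smooth layers $c^m$ for $g_m$, equal to $1+\phi g_m$ for all but finitely many $m$, with
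\[
\sum_m\kappa_m\cI(c^m)\le\sum_m\kappa_mV(g_m)+\delta<\infty .
\]
The $c^m$ are uniformly positive, they equal $1$ for $|\rho|\ge R$ with a common $R$, and $c^m-1$ decays rapidly in $m$ in every $C^j$. Let
\[
\cM_\e=\{m\in\cM:|m|\le\e^{-1/(2\tau+4)}\},\qquad I_m=[s_m-R\e,\,s_m+R\e].
\]
By~\eqref{H}, $|s_m-s_{m'}|\ge c(|m||m'|)^{-1}$ for $m\ne m'$, and $\min(s_m,1-s_m)\ge c|m|^{-\tau-1}$. Hence the intervals $I_m$, $m\in\cM_\e$, are disjoint subsets of $(0,1)$ for small $\e$.

We define the map one flux surface at a time. For $s=s_m+\e\rho\in I_m$ with $m\in\cM_\e$, let $\vartheta$ solve $\vartheta'=1/c^m(\vartheta,\rho)$, $\vartheta(0)=0$. It is the lift of a circle diffeomorphism, since $\av{c^m}=1$. Set
\[
T_s(y)=y+\frac m{|m|^2}\big(\vartheta(m\cdot y)-m\cdot y\big),
\]
and let $T_s=\mathrm{id}$ for all other $s$. Then $T_s$ pushes $dy$ forward to a density $d_s$, which equals $c^m(m\cdot x,\rho)$ on $I_m$ and $1$ elsewhere.

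Let $\lambda^\e$ be a mollification of $\lambda$ in $s$ at scale $\e$. Let $Y_s=(\mathrm{id}+\e\lambda^\e(\cdot,s))\circ T_s$, let $\varrho_s$ be the density of $(Y_s)_*dy$, and set
\[
h(x,s)=\int_0^s\varrho_{s'}(x)\,ds',\qquad \Phi'(y,s)=\big(Y_s(y),\,h(Y_s(y),s)\big).
\]
This is a smooth diffeomorphism onto $\{0\le z\le h(x,1)\}$, with Jacobian $\varrho_s(Y_s)\det DY_s=1$. In every $C^j(\T^2)$, uniformly in $s$,
\[
\varrho_s=d_s+\e\,\p_z\xi^c(\cdot,s)+O\big(\e^2+\e\|d_s-1\|_{C^{j+1}}\big).
\]
Therefore, again in every $C^j(\T^2)$,
\[
h=s+\e\xi^c+\e\sum_{m\in\cM_\e}\int_{-\infty}^{(s-s_m)/\e}\big(c^m(m\cdot x,\rho)-1\big)\,d\rho+O(\e^2).
\]
The $m$-th integral differs from $g_m\mathbf 1_{s\ge s_m}$ only on $I_m$, where $F_m=O(|m|\e)$. The functions $g_m(m\cdot x)$ with $m\notin\cM_\e$ have $C^j$ norms summing to $O(\e)$. It follows that
\[
h(\cdot,1)=1+\e w+O(\e^2),\qquad |h-s|+|\nabla_xh|=O(\e),\qquad v(s)\cdot\nabla_xh=\e\beta_3^*+O(\e^2).
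\]
Next, $v\cdot\nabla T_s=v+\ell$, where $\ell=m|m|^{-2}F_m(s)(1/c^m-1)=O(\e)$ on $I_m$ and $\ell=0$ elsewhere. Thus
\[
v\cdot\nabla Y_s=v+\ell+\e\,(v\cdot\nabla\lambda)(T_sy,s)+O(\e^2).
\]
Since $\beta^*$ is Lipschitz and $\Phi'=(T_sy,s)+O(\e)$, the map $\Phi'$ has $r\circ\Phi'=\ell+O(\e^2)$ uniformly.

To correct the wall we compose $\Phi'$ with $\Psi[\e zw]\circ\Psi[z(h(\cdot,1)-1)]^{-1}$, which is $\mathrm{id}+O(\e^2)$ in $C^1$ by Lemma~\ref{lem:moser}. We obtain $\Phi\in\cA_\e$ with $r\circ\Phi=\ell+O(\e^2)$. Since $\av{c(1/c-1)^2}=\av{1/c}-1$ for a smooth layer,
\[
\tfrac12\|r\|^2=\frac12\sum_{m\in\cM_\e}\int_{I_m}\frac{F_m^2}{|m|^2}\big(\av{1/c^m}-1\big)\,ds+o(\e^3)=\e^3\sum_m\kappa_m\cI(c^m)+o(\e^3).
\]
As $\delta$ is arbitrary, Proposition~\ref{prop:exp} gives the inequality $\le$ in~\eqref{expansion}.

\medskip
\noindent{\bf Step 2.} \emph{Extraction of a layer.} Let $\Phi_\e$ be as in the theorem. By Step 1, \eqref{Ebeta} and~\eqref{Er},
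\begin{equation}\label{rsmall}
\|\beta\|+\|\zeta\|=O(\e),\qquad \|r\|^2=O(\e^3).
\end{equation}
Statement (1) now follows from~\eqref{close}. Fix $m\in\cM$ and define on $\Omega_\e$
\[
\theta=m\cdot\big(x-\e\lambda(x,\psi)\big),\qquad \rho=\frac{\psi-s_m}\e,\qquad U=\frac{B\cdot\nabla\theta}{\e\sigma_m},\qquad \tilde\rho=\frac{F_m(\psi)}{\e\sigma_m}.
\]
Here $B\cdot\nabla\theta$ is the derivative along field lines, on which $\psi$ is constant. As a function of $\rho$, $\tilde\rho$ satisfies $|\tilde\rho|\ge c|\rho|$ and tends to $\rho$ locally uniformly. Let
\[
Z=m\cdot(B-\e\beta^*)=F_m(\psi)+m\cdot r .
\]
Since $v\cdot\nabla\lambda$ is the horizontal part of $\beta^*$, we have $\e\sigma_mU=Z+O(\e|\beta|+\e|\zeta|)$. Hence
\begin{equation}\label{UZ}
\|\e\sigma_mU-Z\|=O(\e^2).
\end{equation}

Let $\mu_\e$ be the image of $\e^{-1}dX$ under $(\theta,\rho,U)$. Its $\rho$-marginal is Lebesgue measure on an interval which exhausts $\R$. By~\eqref{rsmall} and~\eqref{UZ}, for $0<R\le\infty$,
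\begin{equation}\label{inner}
\kappa_m\int_{|\rho|\le R}(U-\tilde\rho)^2\,d\mu_\e\le\e^{-3}\int_{|\psi-s_m|\le R\e}|r|^2+o(1)\le C .
\end{equation}

The measure $\mu_\e$ satisfies two identities. The first is conservation of flux. On each surface, $\theta\circ\Phi_\e-m\cdot y$ is periodic. Differentiating a primitive of $\varphi\in C(\T)$ along field lines, we get for bounded $f$
\begin{equation}\label{flux}
\int f(\rho)\varphi(\theta)\,U\,d\mu_\e=\av\varphi\int f\tilde\rho\,d\rho .
\end{equation}
The second is conservation of volume. Let $\varphi$ be smooth with $\av\varphi=0$. Expanding $\varphi(\theta)$ around $m\cdot x$ and using $\dive_x\lambda=-\p_z\xi^c$,
\begin{equation}\label{volume}
\int\varphi\,d\mu_\e\ \to\ \av{w\,\varphi(m\cdot x)}-\int_\Omega\lambda\cdot\nabla_x\big(\varphi(m\cdot x)\big)=\av{(w-\xi^c(\cdot,1))\,\varphi(m\cdot x)}=\av{g_m\varphi}.
\end{equation}
The last equality holds because $w-\xi^c(\cdot,1)=\sum_{m'}g_{m'}(m'\cdot x)$, and different directions are orthogonal. No part of~\eqref{volume} escapes to large $\rho$. Indeed, \eqref{flux} with $f=\mathbf 1_{|\rho|>R}/\tilde\rho$, together with~\eqref{inner}, gives
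\begin{equation}\label{tail}
\Big|\int_{|\rho|>R}\varphi\,d\mu_\e\Big|=\Big|\int_{|\rho|>R}\varphi\,\frac{U-\tilde\rho}{\tilde\rho}\,d\mu_\e\Big|\le CR^{-1/2}.
\end{equation}

By~\eqref{inner}, any sequence $\e\to0$ has a subsequence along which $\mu_\e\to\mu$ weakly on $\{|\rho|\le R\}$ for every $R$, and~\eqref{flux} passes to the limit. Write $\mu=\mu_\rho\,d\rho$. Let $c_\rho$ be the $\theta$-marginal of the probability measure $\mu_\rho$, and let $\overline U(\theta,\rho)$ be the conditional mean of $U$. The limit of~\eqref{flux} reads $\overline U\,c_\rho=\rho\,d\theta$. Thus $\overline U=\rho/c$ on the absolutely continuous part, and $\overline U=0$ on the singular part. Consequently
\begin{equation}\label{variance}
\frac12\int(U-\rho)^2\,d\mu=\cI+\frac12\int(U-\overline U)^2\,d\mu .
\end{equation}
This is finite by~\eqref{inner}. By~\eqref{volume} and~\eqref{tail}, $(c_\rho)$ is a layer for $g_m$.

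\medskip
\noindent{\bf Step 3.} \emph{The lower bound.} We choose one subsequence for all $m$, with limits $\mu^m$ and layer energies $\cI_m$. For fixed $R$ and finitely many $m$, the regions $\{|\psi-s_m|\le R\e\}$ are eventually disjoint. We sum~\eqref{inner}, pass to the limit, and then let $R$ and the finite set increase. By~\eqref{variance} and Lemma~\ref{lem:layer}(1),
\[
\liminf\frac{\|r\|^2}{2\e^3}\ge\sum_m\kappa_m\Big(\cI_m+\frac12\int(U-\overline U)^2\,d\mu^m\Big)\ge\sum_m\kappa_mV(g_m).
\]
Together with Proposition~\ref{prop:exp} and Step 1, this proves~\eqref{expansion}. It also forces both inequalities to be equalities. So each limit layer is a minimizer, and $U=\overline U$ almost everywhere for $\mu^m$.

\medskip
\noindent{\bf Step 4.} \emph{The gap.} Let $m$ be driven, and let $\gamma,\Theta$ be given by Lemma~\ref{lem:layer}(2) for $g_m$. By Step 3, every limit $\mu$ satisfies
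\[
\mu\{\theta\in\Theta,\ |U|<\gamma\}=0 .
\]
Take $\Theta_m=\Theta$ and $\gamma_m=\gamma\sigma_m/4$. On $G_\e$, the angle $\theta$ is within $O(\e)$ of $\Theta$. By~\eqref{UZ}, $|U|\le\gamma/2$ on $G_\e$ outside a set of volume $O(\e^2)$. By~\eqref{inner}, $\mu_\e\{|U|\le\gamma,\ |\rho|>R\}\le CR^{-2}$ for large $R$. Hence, along the subsequence and for any $\delta>0$,
\[
\limsup\e^{-1}|G_\e|\le\mu\{\operatorname{dist}(\theta,\Theta)\le\delta,\ |\rho|\le R,\ |U|\le\gamma/2\}+CR^{-2}.
\]
We let $\delta\to0$ and then $R\to\infty$. Since the initial sequence was arbitrary, (2) follows.

\medskip
\noindent{\bf Step 5.} \emph{The current is unbounded.} We may take $d$ small. Suppose that $J=\curl B_\e$ satisfies $|J|\le M$ on $\{|z-s_m|<d\}$ along a sequence $\e\to0$. We work in $\{|z-s_m|<d/2\}$, and denote by a superscript $\delta$ the convolution with a radial mollifier of radius $\delta$.

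The Newtonian kernel minus its mollification is supported in the ball of radius $\delta$, and its gradient has $L^1$ norm $C\delta$. Since $\Delta B=-\curl J$, we get $|B-B^\delta|\le CM\delta$. We choose $\delta$ to be a fixed small multiple of $\e$, so that $\hat Z=m\cdot(B^\delta-\e\beta^*)$ satisfies $|\hat Z-Z|\le\gamma_m\e/2$.

For $j=1,2$, the quantity $\p_zB_j-\p_jB_3$ is a component of $\pm J$, and $B_3=\e\beta^*_3+r_3$. Using~\eqref{rsmall},
\[
|\p_z\hat Z|\le C(M+1)+C|\nabla r^\delta|,\qquad \|\nabla r^\delta\|\le C\|r\|/\delta=O(\e^{1/2}).
\]
By (2) and the Cauchy--Schwarz inequality, $\int_{G_\e}|\p_z\hat Z|=o(\e)$.

On the other hand, $\hat Z\to F_m(z)$ in $L^2$, and $F_m$ changes sign at $s_m$. So for $x$ outside a set of measure $o(1)$, the function $\hat Z(x,\cdot)$ crosses the whole interval $(-\gamma_m\e/2,\gamma_m\e/2)$. If $m\cdot x\in\Theta_m$, the crossing takes place inside $G_\e$. Therefore
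\[
\int_{G_\e}|\p_z\hat Z|\ge\gamma_m\e\,(|\Theta_m|-o(1)),
\]
a contradiction. This proves (3). The last assertion follows because the $s_m$ are dense in $[0,1]$.
\end{proof}

\section{Magnetic relaxation in the rippled channel}

Let $\mathcal V_\e$ be the space of divergence-free fields in $H^n_0(\Omega_\e)$, extended by zero, and set
\[
(\!(u,\varphi)\!)=\int\nabla^nu:\nabla^n\varphi,\qquad [u,\varphi]=\int u\cdot\varphi+\alpha(\!(u,\varphi)\!).
\]
By the Poincar\'e inequality, $[u,u]\le C(\!(u,u)\!)$. The weak form of~\eqref{R1} and the energy identity are
\begin{gather}
\frac d{dt}[u,\varphi]+\nu(\!(u,\varphi)\!)=\int(u\otimes u-B\otimes B):\nabla\varphi,\qquad\varphi\in\mathcal V_\e,\label{weak}\\
\tfrac12[u,u](t)+E(\Phi(t))+\nu\int_0^t(\!(u,u)\!)=E(\Phi(0)).\tag{EN}\label{EN}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Global existence in the Voigt case is Lemma~\ref{lem:global}. We follow the linearized flow for a long fixed time, and then use the monotonicity of the energy.

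\medskip
\noindent{\bf Step 1.} \emph{The linear limit.} By~\eqref{Ebeta}, $E(\Phi(0))=E_0+\e^2W_0+O(\e^3)$ with $W_0=\frac12\|v\cdot\nabla\eta^0\|^2$. By~\eqref{EN} and Proposition~\ref{prop:exp}, uniformly in time,
\[
[u,u]+\int_0^t(\!(u,u)\!)+\|\beta\|^2+\|B-B_0\|^2\le C\e^2 .
\]
Fix $T$, and consider a sequence $\e\to0$ for which the solution exists on $[0,T]$. Along a subsequence, $u/\e$ converges weakly in $L^2(0,T;H^n)$ to some $\bar u\in L^2(0,T;\mathcal V_0)$, and $(B-B_0)/\e$ converges weakly in $L^2$ to some $b$. We divide the equations by $\e$ and test with smooth fields compactly supported in $\Omega$. The quadratic terms tend to zero.

The induction equation becomes $\p_tb=\curl(\bar u\times B_0)$, with $b(0)=v\cdot\nabla\eta^0-\eta_3^0v'$. Hence
\[
b=v\cdot\nabla\eta-\eta_3v',\qquad \eta=\eta^0+\int_0^t\bar u .
\]
The linearized force is $v\cdot\nabla b+b_3v'=(v\cdot\nabla)^2\eta$. By density of test fields,
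\begin{equation}\label{lin}
\frac d{dt}[\bar u,\varphi]+\nu(\!(\bar u,\varphi)\!)=-\int(v\cdot\nabla\eta)\cdot(v\cdot\nabla\varphi)\quad\text{for }\varphi\in\mathcal V_0,\qquad \bar u(0)=0 .
\end{equation}
The Lions--Magenes lemma allows us to test with $\bar u$, and we get
\[
\mathcal E(t):=\tfrac12[\bar u,\bar u]+\tfrac12\|v\cdot\nabla\eta\|^2=W_0-\nu\int_0^t(\!(\bar u,\bar u)\!).
\]

\medskip
\noindent{\bf Step 2.} \emph{Linear relaxation.} Let $\delta'>0$. Since $\Phi(0)\in\cA_\e$, the field $\eta^0$ is divergence-free, and $\eta^0_3$ has boundary values $0$ and $w$. So $\eta^0-\eta[\eta_3^0]$ is horizontal and divergence-free. We multiply this part by a function of $z$ which equals $1$ near the walls and vanishes outside a thin neighborhood of them. We replace $\eta[\eta^0_3]$ using Lemma~\ref{lem:linear}(3). This produces a divergence-free $\eta^1$ with
\[
\eta^1-\eta^0\in C_c^\infty(\Omega),\qquad W_1:=\tfrac12\|v\cdot\nabla\eta^1\|^2\le W+\delta' .
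\]
Testing~\eqref{lin} with $\varphi=\eta-\eta^1$ gives
\[
\frac d{dt}\Big([\bar u,\varphi]+\frac\nu2(\!(\varphi,\varphi)\!)\Big)\le[\bar u,\bar u]-\tfrac12\|v\cdot\nabla\eta\|^2+W_1=\tfrac32[\bar u,\bar u]-\mathcal E+W_1 .
\]
The quantity in parentheses is at least $-C[\bar u,\bar u]\ge-C$, and $\int_0^T[\bar u,\bar u]\le C$. Thus $\int_0^T(\mathcal E-W_1)\le C$, with $C$ independent of $T$ and of the sequence. Since $\mathcal E$ is nonincreasing, we can fix $T$ in advance so that $\mathcal E(T)\le W+2\delta'$.

\medskip
\noindent{\bf Step 3.} \emph{All later times.} The dissipation in~\eqref{EN} is weakly lower semicontinuous. Therefore
\[
\limsup_{\e\to0}\ \e^{-2}\Big(\tfrac12[u,u]+E(\Phi)-E_0\Big)(T)\le W+2\delta' .
\]
By~\eqref{EN}, the quantity in parentheses is nonincreasing in time. By~\eqref{Er}, for small $\e$ and all $t\ge T$,
\[
\|u(t)\|^2+\|r(t)\|^2\le5\delta'\e^2 .
\]
The theorem follows from~\eqref{close} on choosing $\delta'$ small.
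\end{proof}

\appendix

\section{The periodic channel: setup}\label{app}

For a smooth function $\xi(x,z)$ with $\av\xi=0$, let $\eta[\xi]=(-\nabla_x\Delta_x^{-1}\p_z\xi,\ \xi)$. This field is divergence-free.

\subsection{The linear response}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item The $\xi_k$ are well defined, and $\xi_k(s_k)>0$ for resonant $k$. The $g_m$ decay faster than any power of $|m|$ in every $C^j$. The functions $\xi^c,\p_z\xi^c,\lambda,\beta^*$ and all their $x$-derivatives are Lipschitz.
\item There are $P\in C^2(\overline\Omega)$ and functions $S^0,S^1$, Lipschitz together with their $x$-derivatives, such that
\[
\beta^*=(\nabla_xS^0,S^1),\quad v\cdot\nabla_xS^0=-P,\quad v\cdot\nabla_xS^1=-\p_zP,\quad \av P=0,\quad \av{P(\cdot,1)w}=2W .
\]
\item Let $\xi^0$ be smooth, with $\av{\xi^0}=0$ and boundary values $0$ and $w$. There are $\xi^j\in\xi^0+C_c^\infty(\Omega)$ with $\av{\xi^j}=0$ such that $\xi^j\to\xi^*$ and $v\cdot\nabla\eta[\xi^j]\to\beta^*$ in $L^2(\Omega)$.
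\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $k$ is not resonant, then $|F_k|\ge c|k|^{-\tau}$ on $[0,1]$, because $F_k/a$ is monotone. The solution increases from $0$ to $1$. Since $\xi_k'=1$ at some point, \eqref{newcomb} gives $|F_k^2\xi_k'|\le C|k|^4$. Hence $\xi_k'$ and $\xi_k''$ are bounded by a power of $|k|$.

If $k$ is resonant, a bounded solution on $[s_k,1]$ has $F_k^2\xi_k'\to0$ at $s_k$. It therefore satisfies
\[
\xi_k'(z)=|k|^2(z-s_k)\int_0^1\frac{F_k(z_t)^2}{F_k(z)^2}\,\xi_k(z_t)\,dt,\qquad z_t=s_k+t(z-s_k).
\]
Since $F_k=k_2a(\iota-\iota(s_k))$ and $\iota'>0$, the kernel is smooth with bounds independent of $k$. For $\xi_k(s_k)>0$ this Volterra equation has a unique solution, which is increasing, and we normalize it at $z=1$. Then $0<\xi_k\le1$, $\xi_k'(s_k)=0$ and $|\xi_k'|+|\xi_k''|\le C|k|^4$.

Below, $\xi_k'$ denotes the classical derivative. In both cases $\xi_k'$ and $F_k\xi_k$ are Lipschitz on $[0,1]$, with norms bounded by a power of $|k|$. Statement (1) follows from the rapid decay of $\hat w_k$.

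(2) Define $P,S^0,S^1$ by the Fourier coefficients
\[
\hat w_k|k|^{-2}F_k^2\xi_k',\qquad i\hat w_k|k|^{-2}F_k\xi_k',\qquad i\hat w_kF_k\xi_k .
\]
By~\eqref{newcomb}, $\p_zP$ has coefficients $\hat w_kF_k^2\xi_k$, which are $C^1$. The first four identities are immediate. Multiplying~\eqref{newcomb} by $\xi_k$ and integrating,
\[
2W=\sum_k|\hat w_k|^2\int_0^1F_k^2\big(|k|^{-2}\xi_k'^2+\xi_k^2\big)=\sum_k|\hat w_k|^2|k|^{-2}(F_k^2\xi_k')(1)=\av{P(\cdot,1)w}.
\]

(3) For $|k|>j$ we keep the Fourier coefficients of $\xi^0$. In each remaining resonant mode, we replace the jump of $\xi_k$ by a linear interpolation over $[s_k-\delta,s_k]$. The squared error in $v\cdot\nabla\eta$ is at most $C\delta^{-2}\int_{s_k-\delta}^{s_k}F_k^2=O(\delta)$. We conclude by density of $C_c^\infty(0,1)$ in $H^1_0(0,1)$.
\end{proof}

\subsection{Volume-preserving maps}

\begin{lemma}\label{lem:moser}
Let $\xi$ be smooth and small in $C^4$, with $\av\xi=0$ and $\xi(\cdot,0)=0$. There is a smooth volume-preserving diffeomorphism $\Psi[\xi]$ of $\overline\Omega$ onto $\{0\le z\le1+\xi(x,1)\}$, preserving $\{z=0\}$, such that $\Psi[\xi]=\mathrm{id}+\eta[\xi]+O(\|\xi\|_{C^4}^2)$ in $C^1$.
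\end{lemma}

\begin{proof}
We use Moser's method~\cite{Moser} on each surface. Let $Y_s$ be the time-one flow of the vector field $-(1+t\p_z\xi)^{-1}\nabla_x\Delta_x^{-1}\p_z\xi$, evaluated at $z=s$. By the continuity equation, $Y_s$ pushes $dy$ forward to $(1+\p_z\xi(\cdot,s))\,dx$. Hence $\Psi(y,s)=(Y_s(y),\,s+\xi(Y_s(y),s))$ has Jacobian one. The estimate follows by expanding the flow.
\end{proof}

In particular, $\Psi[\e zw]$ is an admissible initial map in Theorem~\ref{thm:relax}.

\subsection{Global existence in the Voigt case}

\begin{lemma}\label{lem:global}
Let $n=4$ and $\alpha>0$. For $u(0)=0$ and any $\Phi(0)\in\cA_\e$, the system~\eqref{R1}--\eqref{R2} has a global regular solution.
\end{lemma}

\begin{proof}
The form $[\cdot,\cdot]$ is an equivalent inner product on $\mathcal V_\e$, and $\mathcal V_\e\subset C^2(\T^2\times\R)$. We write the magnetic term of~\eqref{weak} as
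\[
-\int_\Omega(v\cdot\nabla\Phi)\otimes(v\cdot\nabla\Phi):(\nabla\varphi)\circ\Phi .
\]
Together with $\p_t\Phi=u\circ\Phi$, this is a locally Lipschitz ordinary differential equation for $(\Phi-\mathrm{id},u)\in C^1(\overline\Omega)\times\mathcal V_\e$. The solution $\Phi(t)$ is the composition of $\Phi(0)$ with the flow of $u$, so it stays in $\cA_\e$ and its field solves~\eqref{R2}. Testing with $u$ gives~\eqref{EN}. Hence $u$ is bounded in $H^4$, the $C^1$ norm of $\Phi$ grows at most exponentially, and the solution is global.
\end{proof}

\end{document}
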